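\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{{\rm N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\st}[2]{\par\bigskip\noindent{\bf #1.}$-$ {\em #2}\par\medskip}
\newcommand{\sub}[2]{\subsection*{#1}{\bf #2}\par\smallskip}

\begin{document}

\title{Lacunary eta-quotients of integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\thefootnote}{}
\footnote{\textbf{2020 Mathematics Subject Classification:} Primary 11F20; Secondary 11F30, 11F33, 11F37.}

\maketitle

\begin{abstract}
Serre determined the lacunary even powers of the Dedekind eta function, and similar lists are known for eta-quotients of a few special shapes. We treat all shapes and all levels together. Up to rescaling, and with finitely many exceptions, an eta-quotient of integral weight is lacunary if and only if it is a product of two eta-quotients which are unary theta series. In particular, the weights of the lacunary ones are bounded by an absolute constant.
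\end{abstract}

\section*{Introduction}

For $z$ in the upper half plane $\HH$, put $q=e^{2\pi iz}$ and $\eta(z)=q^{1/24}\prod_{n\geqslant1}(1-q^n)$. An {\em eta-quotient} is a finite product
$$
f(z)=\prod_{d\geqslant1}\eta(dz)^{r_d},\qquad r_d\in\Z.
$$
Its {\em weight} is $\frac12\sum r_d$, and its {\em level} $N$ is the least common multiple of the $d$ with $r_d\ne0$. We call it:\par
-- {\em primitive} if it is $1$ or if these $d$ have no common factor;\par
-- {\em holomorphic} if it is finite at all the cusps.\par
\noindent Every eta-quotient is a rescaling $g(az)$ of a primitive one. We write
$$
f^\circ(z)=f(24z)=\sum_{n\in\Z}a(n)q^n .
$$
This function is modular for $\Gamma_0(576N)$, with a real character. The set of $n$ with $a(n)\neq0$ is the {\em support} of $f$.

\st{Definition 1}{An eta-quotient is {\rm lacunary} if its support has ${\rm o}(x)$ elements below $x$ when $x\to+\infty$.}

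\st{Definition 2}{An eta-quotient $f$ of level $N$ and weight $\nu+\frac12$, where $\nu\in\{0,1\}$, is a {\rm theta quotient} if $f^\circ$ is a finite sum of series $\sum_{n\in\Z}\phi(n)n^\nu q^{an^2}$ with $\phi$ periodic and $a\mid 576N$. We denote by $\mathcal T$ the set of primitive theta quotients.}

By the identities of Euler and Jacobi, $\eta$ and $\eta^3$ belong to $\mathcal T$; see \cite{LO} for the other classical examples. A product of two theta quotients is lacunary, since its support consists of values of finitely many positive definite binary quadratic forms. Our main result is that this accounts for everything in integral weight, apart from a finite list.

\st{Theorem 1}{The set $\mathcal T$ is finite. There is a finite set $\mathcal E$ of eta-quotients such that the lacunary eta-quotients of integral weight are exactly the functions
$$
\vartheta_1(az)\,\vartheta_2(bz)\qquad\hbox{and}\qquad g(az),
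$$
where $\vartheta_1,\vartheta_2\in\mathcal T$, $g\in\mathcal E$, and $a,b$ are positive integers.}

\st{Corollary}{$a)$ Only finitely many primitive eta-quotients of integral weight $\geqslant4$ are lacunary.\par
$b)$ There is a constant $b_0$ such that, for $b>b_0$ and non-zero integers $r,s$ with $r+s$ even, $\eta(z)^r\eta(bz)^s$ is lacunary if and only if $r,s\in\{1,3\}$.}

Neither the weight, the level nor the number of factors is fixed in these statements. We first bound the weight, and then the level.

\st{Theorem 2}{There is an effectively computable absolute constant $k_0$ such that no eta-quotient of integral weight $k>k_0$ is lacunary.}

\st{Theorem 3}{For each $\kappa\geqslant2$ there is a constant $C$ with the following property. Let $f$ be a primitive holomorphic eta-quotient of level $N$ and of weight at most $\kappa$, integral or not. Let $\ell\geqslant7$ be a prime not dividing $N$, and suppose that no element of the support of $f$ is divisible by $\ell$ exactly once. Then either $N\leqslant\ell^C$, or $f(z)=\vartheta_1(az)\vartheta_2(bz)$ with $\vartheta_1,\vartheta_2\in\mathcal T$.}

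We start from two known results. Gun and Oesterl\'e \cite{GO} proved that a lacunary modular function has non-negative weight and is finite at the cusps. Serre (\cite{Se81}, 7.6 and 7.7) proved that a lacunary modular form of integral weight $\geqslant2$ for a group $\Gamma_1(L)$ is a linear combination of cusp forms of CM type. The difficulty is that neither the number of these cusp forms nor the number of their CM fields is bounded.

In section 1 we prove two $p$-adic inequalities for such linear combinations. They do not depend on the number of terms or on the part of the level prime to $p$. In section 2 we show that an eta-quotient of large weight cannot satisfy both, which gives theorem 2. Theorem 3 is proved in section 3, and theorem 1 in section 4.

Section 4 needs a prime of size $N^{{\rm o}(1)}$ which is inert in all the CM fields. We obtain it from the zero-free half plane for Dirichlet $L$-functions established in the recent preprint \cite{OA} (see also \cite{Liu}). That result is used only in lemma 6. Theorems 2 and 3 are independent of it, and so is theorem 1 for levels composed of primes from any fixed finite set.

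\medskip
The classification problem goes back to Serre \cite{Se85}, who showed that for even $r>0$ the power $\eta^r$ is lacunary exactly when $r=2,4,6,8,10,14$ or $26$. Gordon and Robins \cite{GR} treated $\eta(z)^r\eta(2z)^s$. Further families with two or three factors were studied by Cooper, Gun and Ramakrishnan \cite{CGR}, and in \cite{CKW}, \cite{WY} and \cite{GLV}. The purpose of \cite{GO} was to explain why all entries of such lists are holomorphic. Theorem 1 explains why the lists stop. We do not compute $\mathcal E$, and our constant $k_0$ is far larger than the weight $13$ of $\eta^{26}$. Nor do we classify lacunary eta-quotients of half-integral weight; the odd powers of $\eta$ have recently been settled by L.~Wang \cite{WL}.

\section*{{\S 1.} Two $p$-adic inequalities for forms of CM type}

\sub{1.0}{Assumptions and notations}

From now on, a {\em modular function} is holomorphic on $\HH$, meromorphic at the cusps, and modular of integral or half-integral weight for a congruence subgroup. Half-integral weight is understood as in \cite{Sh}. If $F$ has weight $k$ and $\gamma=\mat abcd\in\SL_2(\Z)$, we put $F|\gamma=(cz+d)^{-k}F(\gamma z)$. We write $\ord F$ for the least exponent of $q$ in $F$, and
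$$
\Delta=\eta^{24},\qquad \gamma_c=\mat10c1,\qquad u_y=\mat1y01 .
$$

Fix a prime $p\geqslant5$ and an isomorphism $\C\simeq\overline\Q_p$. Let $v$ be the resulting valuation, with $v(p)=1$, and $\OO$ its valuation ring. The letter $M$ denotes an integer prime to $p$. Let $v(F)$ be the least valuation of a coefficient of $F$. Then $v(FG)=v(F)+v(G)$. If $F$ is modular for $\Gamma(p^nM)$, we have
\begin{equation}\label{DR}
v(F|\gamma)=v(F)\qquad\hbox{for }\gamma\in\Gamma(p^n).
\end{equation}
For holomorphic forms of integral weight with cyclotomic coefficients, this is \cite{DR}, VII, corollary 3.12. The general case follows by squaring, multiplying by a power of $\Delta$ and extending scalars.

The {\em mean order} $m(F)$ is the average of $\ord(F|\gamma)$ over $\gamma$ in $\Gamma(p^nM)\backslash\Gamma(p^n)\simeq\SL_2(\Z/M\Z)$. It does not depend on the choice of $n$ and $M$. When $F$ has integral exponents, $F^{[p]}$ denotes the sum of its terms whose exponent is prime to $p$.

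\st{Lemma 1}{We have $m(FG)=m(F)+m(G)$ and $m(F(pz))=p\,m(F)$. If $F$ has integral weight and integral exponents, then $m(F^{[p]})\geqslant m(F)$.}

The first formula is clear. Conjugation by $\mat p001$ sends $\Gamma(p^{n+1})$ into $\Gamma(p^n)$ and permutes $\SL_2(\Z/M\Z)$, which gives the second. Next, $F^{[p]}$ is a linear combination of the $F|u$, where $u=u_{xM/p}$ and $x\in\Z$. For $\gamma\in\Gamma(p^{n+2})$ we have $u\gamma u^{-1}\in\Gamma(p^nM)\gamma$. Hence $F|u\gamma=F|\gamma u$ has the same order as $F|\gamma$, and the inequality follows.

\sub{1.1}{Forms of CM type}

Let $k\geqslant2$ be an integer and $K\subset\C$ an imaginary quadratic field of discriminant $D$. Let $\psi$ be a primitive Hecke character of $K$, of conductor $\mathfrak f$, such that $\psi((\alpha))=\alpha^{k-1}$ for $\alpha\equiv1\bmod\mathfrak f$. Then
$$
g_\psi=\sum_{\mathfrak a}\psi(\mathfrak a)q^{\Nm\mathfrak a}
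$$
is a newform of weight $k$ and level $|D|\Nm\mathfrak f$. We also regard $\psi$ as a continuous character of the absolute Galois group $G_K$, with $\psi(\Frob_{\mathfrak r})=\psi(\mathfrak r)$ for primes $\mathfrak r\nmid p\mathfrak f$. Its conjugate under ${\rm Gal}(K/\Q)$ is denoted by $\psi'$. The $p$-adic representation $\rho_\psi$ attached to $g_\psi$ is induced from $\psi$, and restricts to $\psi\oplus\psi'$ on $G_K$.

A {\em CM form} is a finite linear combination of functions $g_\psi(tz)$ with integers $t\geqslant1$, where $K$ may vary. By the theory of newforms, if it lies in $S_k(\Gamma_0(L),\chi)$, then each $g_\psi(tz)$ which occurs has character $\chi$ and satisfies $t|D|\Nm\mathfrak f\mid L$.

A translate of a newform under ${\bf GL}_2^+(\Q)$ is a linear combination of rational rescalings of the newforms attached to its Dirichlet twists. Therefore a translate of a CM form is again a CM form, provided that its exponents are integers.

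Let $b\geqslant1$. We say that a CM form is {\em of type $b$} if there are an integer $M$ prime to $p$ and a real character $\chi_M$ modulo $M$ such that, for each $g_\psi(tz)$ which occurs:\par
-- the conductor of $\psi$ divides $p^bM$, and the part of $t$ prime to $p$ divides $M$;\par
-- the character of $g_\psi$ is $\chi_M$ times a character of $p$-power conductor.

\medskip
For the rest of this section, $F$ is a CM form of weight $k$ and type $b$ with $F^{[p]}\ne0$. We scale it so that $v(F^{[p]})=0$, and put
$$
\delta=p^{2b+1}(k-1)^2 .
$$

\sub{1.2}{Separating the fields}

Let $\Psi$ be the finite set of characters occurring in $F$, and $\Psi_K$ the subset belonging to $K$. For a prime $r\mid M$, put $L_r(\psi)=\prod(1-\psi(\mathfrak r)\Nm\mathfrak r^{-s})^{-1}$, the product being over the primes $\mathfrak r\mid r$ at which $\psi$ is unramified. We can write
\begin{equation}\label{expand}
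F^{[p]}=\sum_{t\mid M^\infty}\ \sum_{\psi\in\Psi}x_\psi(t)\sum_{(\mathfrak a,pM)=1}\psi(\mathfrak a)q^{t\Nm\mathfrak a},
\end{equation}
where $\sum_tx_\psi(t)t^{-s}$ is a Dirichlet polynomial times $\prod_{r\mid M}L_r(\psi)$.

\st{Lemma 2}{For all $K$, all $t\mid M^\infty$ and all $\sigma\in G_K$, we have
$$\delta\sum_{\psi\in\Psi_K}x_\psi(t)\psi(\sigma)\in\OO.$$}

Put $A(\sigma)=\sum_{\psi\in\Psi}x_\psi(t)\operatorname{tr}\rho_\psi(\sigma)$ for $\sigma\in G_\Q$. For almost all primes $\ell$, the number $A(\Frob_\ell)$ is the coefficient of $q^{t\ell}$ in $F^{[p]}$. By continuity and Chebotarev's theorem, $A$ takes its values in $\OO$.

Let $L$ be the compositum of the quadratic fields which occur. Its degree $e$ is a power of $2$. Put $\alpha=1+p^bM\sqrt D\in K$. A product of Frobenius elements gives $\tau_0\in G_K$ such that $\psi(\tau_0)=\alpha^{k-1}$ and $\psi'(\tau_0)=\overline\alpha^{\,k-1}$ for all $\psi\in\Psi_K$. Its square lies in $G_L$. Let $\chi_K$ be the quadratic character of $K$, and put
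$$
\tau=\prod_{g}\bigl(g\tau_0^2g^{-1}\bigr)^{\chi_K(g)}\in G_L,
$$
where $g$ runs, in any order, over representatives of $G_\Q/G_L$.

If $\psi$ belongs to a field $K'$, then $\psi(g\tau_0^2g^{-1})$ depends only on the restriction of $g$ to $K'$, and likewise for $\psi'$. Hence $\rho_\psi(\tau)=1$ when $K'\ne K$. For $\psi\in\Psi_K$ we get
$$
\psi(\tau)=w,\qquad\psi'(\tau)=w^{-1},\qquad\hbox{where }w=(\alpha/\overline\alpha)^{e(k-1)}.
$$
It follows that, for $\sigma\in G_K$,
$$
A(\sigma\tau^2)-(1+w^{-1})A(\sigma\tau)+w^{-1}A(\sigma)
=(w-1)(w-w^{-1})\sum_{\psi\in\Psi_K}x_\psi(t)\psi(\sigma).
$$
Since $p\geqslant5$ and $p\nmid e$, we have
$$
v(w-1)=v(w-w^{-1})=b+v(\sqrt D)+v(k-1)\leqslant\tfrac12v(\delta).
$$
This proves the lemma.

\sub{1.3}{Decomposition into theta series}

Let $\mathfrak m$ be an ideal of some $K$, equal to $p^b$ times an integral ideal prime to $p$. Let $\mathfrak c$ be an integral ideal prime to $\mathfrak m$, and $t$ a positive integer prime to $p$. We associate to these data the lattice $\Lambda=\mathfrak m\mathfrak c^{-1}$, the quadratic form $Q(\alpha)=t\,\Nm\mathfrak c\,\alpha\overline\alpha$, and the series
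\begin{equation}\label{theta}
\Theta_k=\sum_{\alpha\in1+\Lambda}\alpha^{k-1}q^{Q(\alpha)}.
\end{equation}

\st{Proposition 1}{The form $\delta F^{[p]}$ is a finite linear combination of series \eqref{theta} with coefficients in $\OO$.}

We treat the contribution of each field $K$ to \eqref{expand} separately. Let $\mathcal L$ be the $\OO$-module of families $y=(y_\psi)_{\psi\in\Psi_K}$ such that $\sum y_\psi\psi(\sigma)\in\OO$ for all $\sigma\in G_K$. The group $G_K$ acts on $\mathcal L$ by $(\sigma y)_\psi=\psi(\sigma)y_\psi$.

For a set $T$ of prime divisors of $M$, consider the power series in the variables $r^{-s}$, $r\mid M$, with coefficients in $\mathcal L$, whose $\psi$-component is a polynomial times $\prod_{r\in T}L_r(\psi)$ for each $\psi$. Call this module $\mathcal M_T$. By lemma 2, the series $\sum_t\delta x(t)t^{-s}$ belongs to $\mathcal M_T$ when $T$ contains all the primes dividing $M$. We remove these primes one at a time.

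Let $\xi\in\mathcal M_T$ and $r\in T$. Write $\xi=\xi'+\xi''$, where $\xi'$ collects the terms of degree $\leqslant J$ in $r^{-s}$. Then $\xi'\in\mathcal M_{T\smallsetminus\{r\}}$. For large $J$, the component $\xi''_\psi$ is zero unless $\psi$ is unramified at some prime above $r$.

Suppose that $r=\mathfrak r\overline{\mathfrak r}$ splits. On the inertia group at $\mathfrak r$ we have $\psi\psi'=\det\rho_\psi=\chi_M$. If $\chi_M$ is trivial on this group, each $\psi$ occurring in $\xi''$ is unramified at both primes. Otherwise, choose $\sigma$ in this group with $\chi_M(\sigma)=-1$. Each $\psi$ occurring in $\xi''$ is then unramified at exactly one of $\mathfrak r,\overline{\mathfrak r}$, and $\psi(\sigma)$ is $1$ or $-1$ accordingly. The operators $(1\pm\sigma)/2$ preserve $\mathcal L$ and separate the two kinds of components.

Thus, whether $r$ splits or not, $\xi''$ is a sum of at most two elements of $\mathcal M_T$, in each of which all the characters that occur are unramified at exactly the same set $\Sigma_r$ of primes above $r$. Such an element is obtained by applying $\prod_{\mathfrak r\in\Sigma_r}(1-\Frob_{\mathfrak r}\Nm\mathfrak r^{-s})^{-1}$ to an element of $\mathcal M_{T\smallsetminus\{r\}}$.

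None of these operations makes a zero component non-zero. By induction, $\sum_t\delta x(t)t^{-s}$ is a finite sum of terms
$$
t^{-s}\prod_{\mathfrak r\in\Sigma}(1-\Frob_{\mathfrak r}\Nm\mathfrak r^{-s})^{-1}\,y,
$$
where $\Sigma$ is a set of primes of $K$ dividing $M$, $y\in\mathcal L$, and $y_\psi=0$ unless $\psi$ is unramified on $\Sigma$. Let $\mathfrak m$ be the largest ideal dividing $p^bM$ and prime to $\Sigma$. The contribution of such a term to $\delta F^{[p]}$ is
$$
\sum_{(\mathfrak a,\mathfrak m)=1}\Phi(\mathfrak a)q^{t\Nm\mathfrak a},\qquad\hbox{where }\Phi(\mathfrak a)=\sum_\psi y_\psi\psi(\mathfrak a)\in\OO .
$$
The integral ideals in the ray class of $\mathfrak c$ modulo $\mathfrak m$ are the $\alpha\mathfrak c$ with $\alpha\in1+\mathfrak m\mathfrak c^{-1}$. Each arises once, because no unit other than $1$ is congruent to $1$ modulo $p$. Finally $\Phi(\alpha\mathfrak c)=\alpha^{k-1}\Phi(\mathfrak c)$, so this ray class contributes $\Phi(\mathfrak c)\Theta_k$. The proposition follows.

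\sub{1.4}{The two inequalities}

\st{Proposition 2}{Let $F$ be a CM form of weight $k$ and type $b$ with $F^{[p]}\neq0$. Then:\par
$a)$ $m(F)\leqslant p^{14b+5+2v(k-1)}$;\par
$b)$ for every $c\in\Z$,
$$v(F^{[p]})-v(F^{[p]}|\gamma_c)\leqslant(b+\tfrac12)(k-1)+6b+2+2v(k-1).$$}

In \eqref{theta}, the form $Q$ is integral on $\mathfrak c^{-1}$. So $\Lambda$ is an even lattice, and its dual $\Lambda^*=(t\,\Nm\mathfrak c\,\sqrt D\,\overline\Lambda)^{-1}$ contains $1$. The index $[\Lambda^*:\Lambda]=t^2|D|(\Nm\mathfrak m)^2$ has valuation at most $n=4b+1$, and $v(\alpha)\geqslant-b-\frac12$ for $\alpha\in\Lambda^*$.

We use the classical transformation formulas for theta series with harmonic coefficients (\cite{Mi}, 4.9). For $\beta\in\Lambda^*/\Lambda$, the series $\sum_{\alpha\in\beta}\alpha^{k-1}q^{Q(\alpha)}$ is a modular form of weight $k$ for $\Gamma(2[\Lambda^*:\Lambda])$. The matrix $u_1$ multiplies each of these series by a root of unity. The matrix $S=\mat0{-1}10$ acts on them through a matrix whose entries are roots of unity times $[\Lambda^*:\Lambda]^{-1/2}$. Since $\gamma_c=Su_{-c}S^{-1}$, we get
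$$
v(\Theta_k|\gamma_c)\geqslant-(4b+1)-(b+\tfrac12)(k-1).
$$
Assertion $b)$ now follows from proposition 1.

To prove $a)$, we use the familiar congruences between theta series of different weights. Let $k'$ be the least integer $\geqslant2$ congruent to $k$ modulo $(p-1)p^{v(\delta)}$. Then $k'\leqslant k$ and $k'\leqslant p^{v(\delta)+1}$. For $\alpha\in1+\Lambda$ we have $v(\alpha-1)\geqslant1$, hence $v(\alpha^{k-1}-\alpha^{k'-1})\geqslant v(\delta)+1$. Replace each $\Theta_k$ by $\Theta_{k'}$ in proposition 1 and divide by $\delta$. This gives a form $F'$ of weight $k'$ with $F'\equiv F^{[p]}\bmod p$.

Both forms are modular for $\Gamma(p^nM')$, with some $M'$ prime to $p$. The Eisenstein series $E_{p-1}$ is congruent to $1$ modulo $p$. Applying \eqref{DR} to $F'$ and to $F^{[p]}-E_{p-1}^{(k-k')/(p-1)}F'$, we find
$$
v(F'|\gamma)=0,\qquad F'|\gamma\equiv F^{[p]}|\gamma\bmod p\qquad\hbox{for }\gamma\in\Gamma(p^n).
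$$
Let $I$ be the index of $\Gamma(p^nM')$ in $\Gamma(p^n)$. The product of the $I$ forms $F'|\gamma$ has weight $k'I$ for $\Gamma(p^n)$. Its reduction modulo the maximal ideal of $\OO$ is non-zero and has order at least $I\,m(F^{[p]})$. By Sturm's theorem \cite{St87}, this order is at most $k'Ip^{3n}/12$. With lemma 1, this gives $m(F)\leqslant k'p^{3n}$, and $a)$ follows.

\section*{{\S 2.} Bounding the weight}

\sub{2.0}{Assumptions and notations}

Let $f$ be a primitive lacunary eta-quotient of level $N$ and integral weight $k\geqslant2$. By \cite{GO} and \cite{Se81}, $f$ is holomorphic and $f^\circ$ is a CM form. Choose $p\in\{5,7,13\}$ so that the power of $p$ dividing $k-1$ is as small as possible. With the notations of section 1, we then have
\begin{equation}\label{choice}
p^{v(k-1)}\leqslant k^{1/3}.
\end{equation}
All the implied constants in this section are absolute and effective.

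Let $M$ be the part of $576N$ prime to $p$, and let $E=\max(8,v(N))$. Then $f^\circ\in S_k(\Gamma_0(p^EM),\chi)$, where $\chi$ is real and has conductor dividing $pM$. Write
\begin{equation}\label{Gj}
f^\circ(z)=\prod_{j=0}^EG_j(p^jz),\qquad G_j(z)=\prod_{p\nmid d}\eta(24dz)^{r_{p^jd}}.
\end{equation}
Each $G_j$ is a modular function with real character for $\Gamma_0(M)$. Its weight $k_j\in\frac12\Z$ may be negative. As $f$ is primitive, $G_0\ne1$.

If $\gamma\in\SL_2(\Z)$ has lower left entry $c$, and $g=\gcd(c,d)$, then
\begin{equation}\label{eta}
\eta(dz)|\gamma=\zeta\,(g/d)^{1/2}\,\eta\bigl((g^2z+x)/d\bigr)
\end{equation}
for some root of unity $\zeta$ and some integer $x$. When $d\mid M$, the average of $g^2/d$ over $\SL_2(\Z/M\Z)$ is $1$, by the valence formula for $\Delta(dz)$. In particular $m(G_j)=k_j/12$.

\sub{2.1}{Lowering the level at $p$}

The exponent $E$ is not bounded, so we pass to the trace
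$$
F=\sum_{x\bmod p^{E-8}}f^\circ|\gamma_{p^8Mx}\ \in S_k(\Gamma_0(p^8M),\chi).
$$
The matrices in this sum fix $G_j(p^jz)$ for $j\leqslant6$. Hence
\begin{equation}\label{AB}
F(z)=A(z)B(p^7z),\qquad A(z)=\prod_{j=0}^6G_j(p^jz),
\end{equation}
where $B$ is the trace of $\prod_{j\geqslant7}G_j(p^{j-7}z)$ from $\Gamma_0(p^{E-7}M)$ to $\Gamma_0(pM)$. Thus $B$ is a modular function with real character for $\Gamma_0(pM)$, of weight $k_B=k-\sum_{j\leqslant6}k_j$.

\st{Lemma 3}{The form $F$ is a non-zero CM form of type $4$.}

Let $U$ be the operator $\sum a(n)q^n\mapsto\sum a(pn)q^n$. It satisfies $U(X(z)Y(pz))=(UX)\,Y$. It sends modular functions with character for $\Gamma_0(pM)$ to functions of the same kind; in half-integral weight the character changes (\cite{Sh}, proposition 1.5).

We claim that $UX\neq0$ for every such $X\ne0$. After multiplying by a power of $\eta(24pz)$, we may assume that $X$ is a cusp form of integral weight. Now $U$ is invertible on cusp forms for $\Gamma_1(pM)$. Indeed, a newform whose level is divisible by $p$ exactly once has non-zero $p$-th coefficient (\cite{Mi}, 4.6.17), and on the forms which are old at $p$ the eigenvalues of $U$ are roots of Hecke polynomials with non-zero constant term. This proves the claim.

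For any product of the shape \eqref{Gj}, its image under $U^n$ is
$$B_n(z)\prod_{j>n}G_j(p^{j-n}z),\qquad\hbox{where }B_0=G_0,\quad B_{n+1}=G_{n+1}\,UB_n .$$
By the claim, this is never zero. The Fricke involution of level $p^EM$ sends $f^\circ$ to a non-zero multiple of another such product $f_1$. It conjugates $\gamma_{p^8Mx}$ into $u_{-x/p^{E-8}}$, so it sends $F$ to a non-zero multiple of $(U^{E-8}f_1)(p^{E-8}z)$. Therefore $F\ne0$.

By subsection 1.1, $F$ is a CM form, and the conductors $\mathfrak f$ which occur satisfy $\Nm\mathfrak f\mid p^8M$. If $p$ does not split in $K$, this gives $\mathfrak f\mid p^4M$. If $p$ splits, the product of the two local characters of $\Z_p^\times$ has conductor at most $p$, because $\chi$ is real. Their conductor exponents are then equal or both at most $1$, and again $\mathfrak f\mid p^4M$. This proves the lemma.

\sub{2.2}{The weights of the first factors}

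\st{Proposition 3}{We have $k_j={\rm O}(k^{2/3})$ for $0\leqslant j\leqslant6$.}

Put $\mu_i=\sum_jk_jp^{-|i-j|}$. Let $0\leqslant i\leqslant7$. Since $2\min(i,j)-j=i-|i-j|$, formula \eqref{eta} gives
$$
m(f^\circ|\gamma_{p^iM})=p^i\mu_i/12 .
$$
As $f$ is holomorphic, $\mu_i\geqslant0$. For $\gamma\in\Gamma(p^E)$, the greatest common divisor of $p^EM$ and the lower left entry of $\gamma_{p^8Mx}\gamma_{p^iM}\gamma$ does not depend on $x$. By \eqref{eta}, all the terms of the sum defining $F|\gamma_{p^iM}\gamma$ have the same order. Hence
\begin{equation}\label{lower}
0\leqslant p^i\mu_i/12\leqslant m(F|\gamma_{p^iM}).
\end{equation}

The form $F|\gamma_{p^iM}$ is modular for $\Gamma(p^8)\cap\Gamma_0(M)$, with character the part $\chi_M$ of $\chi$ prime to $p$. So $(F|\gamma_{p^iM})(p^8z)$ is a CM form for $\Gamma_1(p^{16})\cap\Gamma_0(M)$ with character $\chi_M$. Express it in terms of the $g_\psi(tz)$, and let $e\leqslant16$ be the least value of $v(t)$ which occurs. Our form is then $F_i(p^ez)$, where $F_i$ is a CM form of type $16$.

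By multiplicity one, the $g_\psi^{[p]}(tz)$ with $p\nmid t$ are linearly independent, so $F_i^{[p]}\ne0$. Lemma 1, proposition 2, $a)$ and \eqref{choice} give
$$
m(F|\gamma_{p^iM})=p^{e-8}m(F_i)={\rm O}(k^{2/3}).
$$
By \eqref{lower}, $\mu_i={\rm O}(k^{2/3})$ for $0\leqslant i\leqslant7$. The same holds for $\mu_{-1}=\mu_0/p$. The proposition follows from the identity
$$
(p^2-1)k_j=(p^2+1)\mu_j-p\mu_{j-1}-p\mu_{j+1}.
$$

\sub{2.3}{Valuations at the two cusps of $\Gamma_0(p)$}

\st{Lemma 4}{Let $\varphi\ne0$ be a modular function of weight $0$, invariant under $\Gamma_0(pM)$. For $\beta\in\SL_2(\Z)$ not in $\Gamma_0(p)$, we have
$$
v(\varphi)-v(\varphi|\beta)\geqslant\frac{12}{p-1}\,m(\varphi).
$$}

Let $P$ be the product of the $\varphi|\gamma$ over the $I$ cosets in $\Gamma(pM)\backslash\Gamma(p)$. It is invariant under $\Gamma(p)$ and under $\Gamma_0(p)\cap\Gamma(M)$, hence under $\Gamma_0(p)$. We have $\ord P=I\,m(\varphi)$. By \eqref{DR} and the normality of $\Gamma(p)$, we also have $v(P)=I\,v(\varphi)$ and $v(P|\beta)=I\,v(\varphi|\beta)$.

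For our three primes, $h=(\eta(pz)/\eta(z))^{24/(p-1)}=q+\cdots$ identifies $\Gamma_0(p)\backslash\HH$ with $\C^\times$. So $P$ is a Laurent polynomial $\sum_{i\geqslant\ord P}c_ih^i$, and $v(P)=\min v(c_i)$. By \eqref{eta}, $p^{12/(p-1)}h|\beta$ has coefficients in $\OO$, non-zero order and a unit leading coefficient. Therefore
$$
v(P|\beta)=\min_i\Bigl(v(c_i)-\frac{12i}{p-1}\Bigr)\leqslant v(P)-\frac{12}{p-1}\ord P .
$$
Dividing by $I$ gives the lemma.

\sub{2.4}{Proof of theorem 2}

For a non-zero modular function $X$, put $\lambda(X)=v(X)-v(X|\gamma_{p^2M})$. This is additive in products. We estimate $\lambda(F)$ in two ways.

If $d$ is the least integer prime to $p$ with $r_d\neq0$, the first two exponents of $G_0$ differ by $24d$. Hence $G_0^{[p]}\ne0$. By \eqref{AB}, $F/G_0$ is a series in $q^p$, so $F^{[p]}=G_0^{[p]}F/G_0\neq0$. Both $G_0$ and $G_0^{[p]}=G_0-(UG_0)(pz)$ are modular with character for $\Gamma_0(p^2M)$, and are thus fixed by $\gamma_{p^2M}$. Lemma 3 and proposition 2, $b)$ now give
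\begin{equation}\label{up}
\lambda(F)=\lambda(F^{[p]})\leqslant\tfrac92k+{\rm O}(\log k).
\end{equation}

On the other hand, \eqref{eta} shows that $\lambda(\eta(dz))=\frac12\max(0,v(d)-2)$. By proposition 3, both $\lambda(A)$ and $m(A)=\sum_{j\leqslant6}p^jk_j/12$ are ${\rm O}(k^{2/3})$, and $k_B=k+{\rm O}(k^{2/3})$. Since $F$ is holomorphic at the cusps,
$$
p^7m(B)=m(F)-m(A)\geqslant-{\rm O}(k^{2/3}).
$$
Put $\varphi=B^{24}\Delta^{-2k_B}$, so that $m(\varphi)=24\,m(B)-2k_B$. We have
$$\mat{p^7}001\gamma_{p^2M}=\beta\mat{p^2}{*}0{p^5},$$
where $\beta\in\SL_2(\Z)$ has lower left entry $M$. So $\lambda(\varphi(p^7z))=v(\varphi)-v(\varphi|\beta)$, and lemma 4 yields
$$
\lambda(B(p^7z))=5k_B+\tfrac1{24}\lambda(\varphi(p^7z))\geqslant5k_B+\frac{12\,m(B)-k_B}{p-1}.
$$
As $p\geqslant5$, we conclude that
\begin{equation}\label{down}
\lambda(F)\geqslant\tfrac{19}4k-{\rm O}(k^{2/3}).
\end{equation}
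Inequalities \eqref{up} and \eqref{down} bound $k$ by an absolute constant. Rescaling affects neither the weight nor lacunarity, so theorem 2 is proved.

\section*{{\S 3.} Bounding the level}

\sub{3.0}{Assumptions and notations}

In this section $\ell\geqslant7$ is a prime. For a positive fraction $a/b$ in lowest terms, put $\hgt(a/b)=ab$. Then $\hgt(xy)\leqslant\hgt(x)\hgt(y)$. The modular invariant is denoted by $J$.

A primitive holomorphic eta-quotient of level $N$ is called {\em simple} if it is not a product of two non-constant holomorphic eta-quotients of levels dividing $N$. Mersmann's theorem says that there are only finitely many simple eta-quotients of each weight; see \cite{Bh} for a proof.

\sub{3.1}{The support modulo $\ell^2$}

\st{Proposition 4}{Let $g\neq1$ be a holomorphic eta-quotient of level $N$ prime to $\ell$.\par
$a)$ The image of the support of $g$ in $\Z/\ell^2\Z$ contains a unit, and is stable under multiplication by squares of units.\par
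$b)$ If the support misses a non-zero class modulo $\ell$, then $g$ is a theta quotient.}

For cusp forms of half-integral weight, the argument for $b)$ goes back to Bruinier \cite{Br}. Put $G=g^\circ$ and $M=576N$, and let $k>0$ be the weight.

The first two exponents of $G$ differ by $24d$ for some $d\mid N$, so one of them is prime to $\ell$. Let $\gamma=\mat abcd\in\Gamma_0(\ell^4M)$ and $x\in\Z$. The matrix $u_{x/\ell^2}\gamma u_{-xd^2/\ell^2}$ lies in $\Gamma_0(M)$. Its lower row is $(c,d')$ with $d'\equiv d\bmod c/\ell^2$, so $G$ has the same multiplier there as at $\gamma$. Hence
\begin{equation}\label{translate}
G(z+x/\ell^2)|\gamma=\varepsilon(\gamma)\,G(z+xd^2/\ell^2),
\end{equation}
where $\varepsilon(\gamma)$ is a fourth root of unity independent of $x$. So $\gamma$ sends the part of $G$ with exponents congruent to $r$ modulo $\ell^2$ to $\varepsilon(\gamma)$ times the part with exponents congruent to $ra^2$. This proves $a)$.

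Now suppose that the support misses the class $r\ne0$ modulo $\ell$. This means that
\begin{equation}\label{miss}
G(z)=-\sum_{x=1}^{\ell-1}e^{-2\pi irx/\ell}\,G(z+x/\ell).
\end{equation}
Every holomorphic eta-quotient of weight $\frac12$ is a theta quotient, by the theorem of Serre and Stark \cite{SS}. So assume $k\geqslant1$.

We first show that $G$ is a cusp form. Otherwise it is non-zero at some cusp $a/c$ with $c\mid M$. For $\ell\nmid x$, the cusp $a/c+x/\ell$ has denominator $c\ell$. By \eqref{eta}, the constant terms of $G$ at these two cusps have the same absolute value. Thus $|G(z+x/\ell)/G(z)|$ tends to $\ell^{-k}$ when $z$ tends vertically to $a/c$. Then \eqref{miss} gives $1\leqslant(\ell-1)\ell^{-k}$, which is false.

Let $\Pi$ be the operator of averaging over $\Gamma_1(M)$. It is an orthogonal projection for the Petersson product. The matrices $u_{x/\ell}$ with $\ell\nmid x$ all lie in one double coset of $\Gamma_1(M)$.

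If $k$ is an integer, $\Pi(G(z+x/\ell))$ is therefore independent of $x$, and \eqref{miss} gives $G=\Pi(G(z+1/\ell))$. As $G$ and $G(z+1/\ell)$ have the same norm, they are equal. This contradicts $a)$.

So $k$ is half-integral. The Hecke operator $T(\ell^2)$ is $\ell^{k-2}$ times a sum of $\ell^2+\ell$ unitary operators, which run over a double coset. Among them are the operators $G\mapsto\zeta\,(\frac x\ell)\,G(z+x/\ell)$ for $1\leqslant x<\ell$, with a root of unity $\zeta$ independent of $x$ (\cite{Sh}, proof of theorem 1.7). Hence
$$
T(\ell^2)G=\ell^{k-2}(\ell^2+\ell)\,\zeta\Bigl(\frac x\ell\Bigr)\Pi(G(z+x/\ell)).
$$
Apply $\Pi$ to \eqref{miss} and evaluate the Gauss sum. We find that $G$ is an eigenvector of $T(\ell^2)$, with an eigenvalue of absolute value
$$\ell^{k-3/2}(\ell+1)>2\ell^{k-1}.$$
By Shimura's correspondence \cite{Sh} and Deligne's bound, the eigenvalues on cusp forms have absolute value at most $2\ell^{k-1}$ when $k\geqslant\frac52$. When $k=\frac32$, the same holds on the orthogonal complement of the unary theta series of level dividing $M$, since the Shimura lift is cuspidal there \cite{St82}. So $k=\frac32$ and $G$ is a linear combination of these theta series. This proves $b)$.

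\sub{3.2}{Algebraic relations between rescalings}

\st{Proposition 5}{For each $t\geqslant2$ there is a constant $C_t$ with the following property. Let $D_1,\dots,D_t$ be positive integers. If the functions $J(D_1z),\dots,J(D_tz)$ satisfy a non-zero polynomial equation of degree at most $Y$, where $Y\geqslant2$, then $\hgt(D_i/D_j)\leqslant Y^{C_t}$ for some $i\ne j$.}

We use a theorem of Edixhoven, together with his device of intersecting a variety with its Hecke translates. For a prime $r$, let $T_r$ be the correspondence on $\C^t$ given by the modular equation of degree $r$ in each coordinate. Let $Z\subset\C^t$ be an irreducible subvariety containing a point whose coordinates are singular moduli. By \cite{Ed}, theorem 4.1, if $Z\subset T_rZ$ for a prime $r>\max(3,\deg Z)$, then $Z$ is {\em special}. This means that, after a permutation of the coordinates, $Z$ is a product of points and of curves $\{(J(g_1z),\dots,J(g_nz))\}$ with $g_i\in{\bf GL}_2^+(\Q)$.

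Let $\mathcal C$ be the irreducible curve parametrized by $(J(D_1z),\dots,J(D_tz))$. It contains points whose coordinates are singular moduli. Replacing $z$ by $rz$ shows that $\mathcal C\subset T_r\mathcal C$ for every $r$.

Start with an irreducible hypersurface $Z\supset\mathcal C$ of degree at most $Y$. Choose a prime $r$ larger than $\max(3,\deg Z)$ and at most twice that number. If $Z\not\subset T_rZ$, replace $Z$ by a component of $Z\cap T_rZ$ containing $\mathcal C$. The dimension drops. By B\'ezout's inequality, the new degree is at most $(2r)^t(\deg Z)^2$.

After fewer than $t$ such steps, we reach a special variety $Z\neq\C^t$ which contains $\mathcal C$ and has degree at most $Y^{C_t}$. No coordinate is constant on $Z$, so its projection to some pair of coordinates $i,j$ is a curve. This curve contains the projection of $\mathcal C$, and is therefore defined by the modular equation of degree $\hgt(D_i/D_j)$. Hence $\hgt(D_i/D_j)\leqslant\deg Z$, as required.

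\sub{3.3}{Proof of theorem 3}

We may assume $f\ne1$. By induction on the weight, $f(z)=\prod_{i=1}^sg_i(d_iz)$, where $s\leqslant2\kappa$, each $g_i$ is simple and non-constant, and each $g_i(d_iz)$ has level dividing $N$. By Mersmann's theorem, the $g_i$ lie in a finite set depending only on $\kappa$.

Let $A\geqslant2$ be a constant, to be chosen in terms of $\kappa$. By the pigeonhole principle, there is $X=\ell^{A^e}$ with $0\leqslant e\leqslant s^2$ such that none of the numbers $\hgt(d_i/d_{i'})$ lies in the interval $]X,X^A]$. The relation $\hgt(d_i/d_{i'})\leqslant X$ is then an equivalence relation. Multiplying the factors in each class, we get
$$
f(z)=\prod_{j=1}^tf_j(D_jz),
$$
where each $f_j$ is primitive, holomorphic and non-constant, of some level $N_j$ and weight $k_j$, with $D_jN_j\mid N$.

Within a class, the quotient of each $d_i$ by the greatest common divisor of the class is at most $X^s$. So $N_j\leqslant X^{c_1}$, and $\hgt(D_j/d_i)\leqslant X^{c_1}$ for $i$ in the $j$-th class. Here $c_1$ depends only on $\kappa$, and not on $A$. Consequently
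\begin{equation}\label{far}
\hgt(D_j/D_{j'})\geqslant X^{A-2c_1}\qquad\hbox{for }j\ne j'.
\end{equation}

If $t=1$, then $D_1=1$ because $f$ is primitive. In that case $N\leqslant X^{c_1}$, which is the first alternative of the theorem.

Suppose that $t\geqslant2$. Write $f_j^\circ=\sum a_j(n)q^n$, and define a function on $\HH^t$ by
$$
R(z_1,\dots,z_t)=\sum\ \prod_{j=1}^ta_j(n_j)e^{2\pi in_jz_j},
$$
the sum being over the $(n_1,\dots,n_t)$ for which $\ell$ divides $\sum D_jn_j$ exactly once. By hypothesis, $R(D_1z,\dots,D_tz)=0$. We claim that $R=0$ if $A$ is large enough.

The function $R$ is a linear combination of products $\prod f_j^\circ(z_j+x_j/\ell^2)$ with $x_j\in\Z$. Put $L=576\,\ell^4\prod N_j$. By \eqref{translate}, $R^{24}\prod\Delta(z_j)^{-2k_j}$ is invariant under $\Gamma(L)^t$. The product of its translates under $\SL_2(\Z/L\Z)^t$ is holomorphic on $\HH^t$, and has a pole of order at most $2k_jL^{3t}$ at infinity in $z_j$. This product is therefore a polynomial in $J(z_1),\dots,J(z_t)$, of degree at most $2\kappa L^{3t}$, and it vanishes at $(D_1z,\dots,D_tz)$.

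If $R\ne0$, this polynomial is non-zero. Since $\ell\leqslant X$, proposition 5 gives $\hgt(D_j/D_{j'})\leqslant X^{c_2}$ for some $j\ne j'$, where $c_2$ depends only on $\kappa$. We choose $A>2c_1+c_2$. This contradicts \eqref{far} and proves the claim.

Thus no sum $\sum D_jn_j$, with each $n_j$ in the support of $f_j$, is divisible by $\ell$ exactly once. Fix such $n_j$ prime to $\ell$. The congruence
\begin{equation}\label{cong}
\sum_{j=1}^tD_jn_jx_j^2\equiv0\bmod\ell
\end{equation}
has no solution in units $x_j$. Indeed, we could then adjust $x_1$ modulo $\ell^2$ to make the sum congruent to $\ell$ modulo $\ell^2$, and proposition 4, $a)$ would give a contradiction.

Suppose that $t\geqslant3$. Choose units $x_3,\dots,x_t$ for which $\sum_{j\geqslant3}D_jn_jx_j^2$ is prime to $\ell$. Then \eqref{cong} defines a smooth affine conic in $x_1,x_2$. It has at least $\ell-1\geqslant6$ points over ${\bf F}_\ell$, of which at most four satisfy $x_1x_2=0$. So there is a solution in units, which is impossible.

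Hence $t=2$. By the same remark, the support of $f_1$ misses the non-zero class $-D_2n_2/D_1$ modulo $\ell$. By proposition 4, $b)$, we have $f_1\in\mathcal T$. By symmetry, $f_2\in\mathcal T$. This completes the proof of theorem 3.

\section*{{\S 4.} The classification}

\sub{4.1}{A small inert prime}

The result of \cite{OA} which we need is the following: {\em no Dirichlet $L$-function has a zero with real part larger than $\frac78$}. Any fixed constant less than $1$ would serve, and only real characters are used.

\st{Lemma 6}{Let $\epsilon>0$. For all sufficiently large $N$, there is a prime $\ell\leqslant N^\epsilon$ such that $\chi(\ell)=\chi(-1)$ for every real character $\chi$ modulo $24N$.}

Given the zero-free half plane, the explicit formula (\cite{Da}, chapters 19 and 20) yields
$$
\sum_{\ell\leqslant x}\chi(\ell)\log\ell=\delta_\chi x+{\rm O}\bigl(x^{7/8}\log^2(24Nx)\bigr),
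$$
where $\delta_\chi$ is $1$ for the principal character and $0$ otherwise. Multiply by $\chi(-1)$ and sum over the real characters modulo $24N$, of which there are $N^{{\rm o}(1)}$. For $x=N^\epsilon$, the result is $(1+{\rm o}(1))x$. By orthogonality, only the primes described in the lemma contribute to it. This proves the lemma.

\medskip
Such a prime does not divide $N$. It is congruent to $-1$ modulo $24$, so $\ell\geqslant23$. If an imaginary quadratic field has discriminant dividing $576N$, then that discriminant divides $24N$, and $\ell$ is inert in the field.

When the prime factors of $N$ lie in a fixed finite set, Dirichlet's theorem provides one prime $\ell$ which works for all such $N$, and \cite{OA} is not needed.

\sub{4.2}{Proof of theorem 1}

Let $C$ be the constant of theorem 3 for $\kappa=\max(2,k_0)$. By lemma 6, there is $N_0$ such that for $N>N_0$ we can choose $\ell$ as above with $\ell^C<N$.

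An element of $\mathcal T$ of level $N$ is holomorphic. Its support consists of integers $an^2$ with $a\mid576N$, none of which is divisible by $\ell$ exactly once. Its weight is not an integer, so it is not a product of two theta quotients. Theorem 3 gives $N\leqslant N_0$.

There are only finitely many holomorphic eta-quotients of bounded level and weight. Indeed, as in subsection 3.3, each is a product of boundedly many bounded rescalings of simple ones. Hence $\mathcal T$ is finite.

All the products $\vartheta_1(az)\vartheta_2(bz)$ are lacunary and have integral weight. Let $\mathcal E$ be the set of primitive lacunary eta-quotients of integral weight which are not of this form. It remains to prove that $\mathcal E$ is finite. Let $f\in\mathcal E$ have weight $k$ and level $N$. By \cite{GO}, $f$ is holomorphic and $k\geqslant0$.

If $k=0$, then $f=1$.

If $k=1$, then $f$ is simple. Otherwise it would be a product of two holomorphic eta-quotients of weight $\frac12$, and these are rescalings of elements of $\mathcal T$ by \cite{SS}. Mersmann's theorem leaves finitely many possibilities for $f$.

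If $k\geqslant2$, then $k\leqslant k_0$ by theorem 2. Moreover $f^\circ$ is a linear combination of forms $g_\psi(tz)$ with $tD\mid576N$. Suppose that $N>N_0$. The prime $\ell$ divides no such $t$ and is inert in each of the fields, so it divides every exponent $t\Nm\mathfrak a$ an even number of times. Theorem 3 then gives $N\leqslant\ell^C<N$, which is absurd. So both the weight and the level of $f$ are bounded. This completes the proof.

\sub{4.3}{Proof of the corollary}

A product of two theta quotients has weight at most $3$, which gives $a)$.

For $b)$, suppose that $\eta(z)^r\eta(bz)^s$ is lacunary and that $b$ exceeds the levels of the elements of $\mathcal E$. This eta-quotient is primitive, so it equals $\vartheta_1(a_1z)\vartheta_2(a_2z)$ with $\vartheta_1,\vartheta_2\in\mathcal T$ and $a_1,a_2$ coprime.

If some $\eta(dz)$ occurs in both factors, the finiteness of $\mathcal T$ bounds $a_1$ and $a_2$, and hence $b$. Otherwise the two factors are $\eta(z)^r$ and $\eta(bz)^s$. Their weights are $\frac12$ or $\frac32$, so $r,s\in\{1,3\}$. The converse holds because $\eta$ and $\eta^3$ belong to $\mathcal T$.

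\begin{thebibliography}{99}

\bibitem{Bh} S. Bhattacharya, {\em Finiteness of simple holomorphic eta quotients of a given weight}, Adv. Math. {\bf 308} (2017), 879--895; arXiv:1602.02825.

\bibitem{Br} J. H. Bruinier, {\em On a theorem of Vign\'eras}, Abh. Math. Sem. Univ. Hamburg {\bf 68} (1998), 163--168.

\bibitem{CKW} E. Clader, Y. Kemper and M. Wage, {\em Lacunarity of certain partition-theoretic generating functions}, Proc. Amer. Math. Soc. {\bf 137} (2009), 2959--2968.

\bibitem{CGR} S. Cooper, S. Gun and B. Ramakrishnan, {\em On the lacunarity of two-eta-products}, Georgian Math. J. {\bf 13} (2006), 659--673.

\bibitem{Da} H. Davenport, {\em Multiplicative number theory}, third edition, Springer, 2000.

\bibitem{DR} P. Deligne and M. Rapoport, {\em Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. {\bf 349}, Springer, 1973, 143--316.

\bibitem{Ed} B. Edixhoven, {\em Special points on products of modular curves}, Duke Math. J. {\bf 126} (2005), 325--348; numbering as in arXiv:math/0302138.

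\bibitem{GLV} K. Gallagher, L. Li and K. Vassilev, {\em Lacunarity of Han--Nekrasov--Okounkov $q$-series}, arXiv:1807.04576.

\bibitem{GR} B. Gordon and S. Robins, {\em Lacunarity of Dedekind $\eta$-products}, Glasgow Math. J. {\bf 37} (1995), 1--14.

\bibitem{GO} S. Gun and J. Oesterl\'e, {\em The circle method and non lacunarity of modular functions}, J. Reine Angew. Math. {\bf 703} (2015), 1--25.

\bibitem{LO} R. J. Lemke Oliver, {\em Eta-quotients and theta functions}, Adv. Math. {\bf 241} (2013), 1--17.

\bibitem{Liu} B. Liu, {\em Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem{Mi} T. Miyake, {\em Modular forms}, Springer, 1989.

\bibitem{OA} OpenAI, {\em The quasi-Riemann hypothesis: a zero-free half-plane ${\rm Re}\,s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem{Se81} J.-P. Serre, {\em Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES {\bf 54} (1981), 123--201.

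\bibitem{Se85} J.-P. Serre, {\em Sur la lacunarit\'e des puissances de $\eta$}, Glasgow Math. J. {\bf 27} (1985), 203--221.

\bibitem{SS} J.-P. Serre and H. M. Stark, {\em Modular forms of weight $1/2$}, Lecture Notes in Math. {\bf 627}, Springer, 1977, 27--67.

\bibitem{Sh} G. Shimura, {\em On modular forms of half integral weight}, Ann. of Math. {\bf 97} (1973), 440--481.

\bibitem{St82} J. Sturm, {\em Theta series of weight $3/2$}, J. Number Theory {\bf 14} (1982), 353--361.

\bibitem{St87} J. Sturm, {\em On the congruence of modular forms}, Lecture Notes in Math. {\bf 1240}, Springer, 1987, 275--280.

\bibitem{WL} L. Wang, {\em Lacunarity of eta powers and simultaneous nonvanishing of quadratic twists}, arXiv:2612.24994.

\bibitem{WY} Y. Wang, {\em On the lacunarity of some eta-products}, arXiv:1303.2906.

\end{thebibliography}

\end{document}
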